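# Rigidity of quantum metrics and quantum irreducible flag manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, to all orders, the generically symplectic formal deformations of the differential forms and the metric of a compact simply connected Riemannian manifold. No symmetry is assumed. We show that every such deformation is a torus twist of a product of quantum irreducible flag manifolds, with their Heckenberger–Kolb calculi and a covariant metric. We also determine the moduli, which are finite in number. In particular, covariance under a quantum group is a consequence of the existence of a quantum metric.

## Introduction

Quantum Riemannian geometry, as developed by Beggs and Majid [BM], equips a non-commutative algebra with a differential calculus, a metric and a connection. Its best known curved examples come from quantum groups. Majid [Maj] treated the standard Podleś sphere, and Matassa [M1] constructed Fubini–Study metrics and Levi-Civita connections on all quantum projective spaces. This was extended to the quantum irreducible flag manifolds in [BGKO] and to their cocycle twists in [BG], while the Einstein condition is studied in [M2]. All of these works use the calculi of Heckenberger and Kolb [HK1, HK2].

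The uniqueness results in this literature have a common form: the algebra is fixed in advance, and every structure is required to be covariant under a quantum group. They do not tell us whether these geometries are a few convenient examples or are forced by the axioms. We show that they are forced.

We start from an arbitrary Riemannian manifold $(M,g)$. A *deformation* consists of a formal deformation of the de Rham algebra and a bimodule pairing of one-forms which deforms $g^{-1}$ (Definition 2.1). We call it *generically symplectic* if its Poisson tensor is real and is nondegenerate on a dense set.

For a Hermitian symmetric space $X=X_1\times\dots\times X_m$ of compact type we construct *standard deformations* $\mathcal D(p)$. The parameter $p$ consists of a series $q_j=e^{\hbar c_j}$ and two metric constants for each factor, together with a twist by a maximal torus. These are the smooth formal versions of the twisted Heckenberger–Kolb calculi with their covariant metrics. Our main result is the following.

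**Theorem** (Theorem 6.2). *Let $\mathcal D$ be a generically symplectic deformation of a compact, connected, simply connected Riemannian manifold. Then the manifold can be identified with a Hermitian symmetric space of compact type in such a way that $\mathcal D$ is equivalent, to all orders in $\hbar$, to $\mathcal D(p)$ for a unique $p$.*

Thus such a deformation always has a quantum group of symmetries and a complex structure. It depends on exactly $3m+\binom{\ell}{2}$ formal parameters, where $\ell$ is the rank of the isometry group. For projective spaces we obtain a converse to [M1].

**Corollary** (Corollary 6.3). *Up to a torus twist and the two constants in the metric, the quantum Fubini–Study geometries are the only generically symplectic deformations of any metric on $\mathbb CP^n$.*

Both hypotheses are needed. Non-commutative tori are not simply connected, and the Connes–Landi construction [CL] gives degenerate deformations of every torus-invariant metric. Our results concern formal deformations only.

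The closest earlier work is that of Hawkins [H1, H2], who found the conditions satisfied by a deformation at first order. He solved them when integration deforms to a trace, which excludes the quantum flag manifolds. Without a trace he solved them in dimension two, finding the flat torus and the Podleś sphere. From [H2] we take the flat coordinates in which the Poisson tensor is quadratic, and the idea of exploiting the boundedness of curvature. Those papers do not address uniqueness beyond first order.

We also use the homogeneity arguments of Ambrose and Singer [AS, Si] and Drinfeld's Lagrangian subalgebras [D3]. Our construction of $\mathcal D(p)$ extends to differential forms the observation that associators act trivially on functions when stabilizers are coisotropic, see [LBS].

The paper is organized as follows. Sections 1 and 2 contain background and definitions, and Section 3 constructs the standard deformations. Section 4 determines the classical limit of an arbitrary deformation. Section 5 shows that this limit is infinitesimally rigid, and Section 6 deduces the classification. Some results on compact Lie algebras and symmetric spaces are proved in the appendices.

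## 1. Quantum groups

In this section we fix notation and recall the results of Drinfeld that we need.

### 1.1. Hermitian symmetric spaces

Let $X=G/L$ be a product of irreducible Hermitian symmetric spaces $X_1,\dots,X_m$ of compact type, with base point $o$. Here $G$ is compact and connected, acts faithfully, and has Lie algebra $\mathfrak g=\bigoplus_j\mathfrak g_j$. Choose a Cartan subalgebra $\mathfrak t\subset\mathfrak l$ and opposite Borel subalgebras $\mathfrak b^\pm$ such that
$$\mathfrak g_{\mathbb C}=\mathfrak p^-\oplus\mathfrak l_{\mathbb C}\oplus\mathfrak p^+,\qquad \mathfrak p^\pm\subset\mathfrak b^\pm\text{ abelian}.$$
The *weight* is the grading of $U(\mathfrak g_{\mathbb C})$ which takes the values $-1,0,1$ on these three summands. We give $X$ the complex structure for which $o$ has stabilizer $\mathfrak l_{\mathbb C}+\mathfrak p^+$.

The Killing fields of $X$ form $\mathfrak g$. The algebra $\mathfrak l$ is spanned by the curvature operators, and it is the annihilator of the curvature tensor in $\mathfrak{so}(T_oX)$. The group $L$ is connected and contains an element acting by $-1$ on $T_oX$. Hence *invariant tensors of odd rank vanish*.

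The invariant complex bilinear forms on $T^*X$ have a basis $b_j^\pm$, given by pairing the $(1,0)$ and $(0,1)$ forms of $X_j$ in the two possible orders. We normalize them so that $b_j^++b_j^-$ is the inverse of a symmetric metric $g_j$.

For $r\in\Lambda^2\mathfrak g$ we write $r_X$ for the induced bivector field. An invariant inner product identifies bivectors with skew endomorphisms of $\mathfrak g$. We let $I=\sum_j I_j$ be zero on $\mathfrak t$ and $\pm i$ on the root vectors of $\mathfrak b^\pm$.

### 1.2. Drinfeld twists

Suppose first that $\mathfrak g$ is simple. By [D1, D2], see also [Kas, Chapters XVIII–XIX], there is an algebra isomorphism $U_h(\mathfrak g)\cong U(\mathfrak g_{\mathbb C})[[h]]$ which is the identity modulo $h$ and on $\mathfrak t$. Under this isomorphism there is a counital element $F=1+hF_1+\cdots$ such that
$$\Delta_h=F\Delta(\cdot)F^{-1},\qquad \mathcal R=F_{21}e^{ht/2}F^{-1},$$
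$$(\Delta\otimes\mathrm{id})(F^{-1})F_{12}^{-1}=\Phi\,(\mathrm{id}\otimes\Delta)(F^{-1})F_{23}^{-1}.\tag{1.1}$$
Here $\mathcal R$ is the universal R-matrix, $t\in S^2\mathfrak g_{\mathbb C}$ is invariant, and $\Phi$ is a non-commutative series in $ht_{12},ht_{23}$ with constant term $1$. Both $F$ and $\mathcal R$ have total weight zero.

Replacing $\mathcal R$ by $\mathcal R_{21}^{-1}$ and $t$ by $-t$ if necessary, we assume that $\mathcal R\in U_h(\mathfrak b^-)\otimes U_h(\mathfrak b^+)$. Then
$$\mathcal R=1+h(t/2+ir)+\cdots,\qquad F_1^{21}-F_1=ir,$$
where $r$ is a nonzero real multiple of $I$.

We may also assume that $U_h(\mathfrak l)$ corresponds to $U(\mathfrak l_{\mathbb C})[[h]]$. Indeed, the analogous isomorphism for $\mathfrak l$ gives a homomorphism $\mathfrak l\to U(\mathfrak g_{\mathbb C})[[h]]$ which deforms the inclusion and fixes $\mathfrak t$. By Whitehead's lemma it is conjugate to the inclusion, order by order, through elements commuting with $\mathfrak t$.

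For semisimple $\mathfrak g$ we take tensor products, with one parameter $h_j$ and one element $r_j\in\Lambda^2\mathfrak g_j$ for each factor. We denote the resulting Hopf algebra by $U$. The *Bruhat–Poisson structures* [LW, KRR] are
$$\pi_j=(r_j)_X-\bar r_j,$$
where $\bar r_j$ is the invariant bivector field which agrees with $(r_j)_X$ at $o$.

## 2. Calculi, metrics and deformations

In this section we define the objects to be classified and recall their first order data. We write $\Omega$ for the complex smooth forms on $M$. All commutators are graded.

### 2.1. Deformations

**Definition 2.1.** A *deformation* $\mathcal D$ of $(M,g)$ consists of the following.

1. A differential graded algebra $(\Omega[[\hbar]],\star,\mathrm d_\hbar)$ over $\mathbb C[[\hbar]]$ which reduces to $(\Omega,\wedge,\mathrm d)$. The coefficients of $\star$ and $\mathrm d_\hbar$ are bidifferential and differential operators.
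2. A $\mathbb C[[\hbar]]$-bilinear map $(\cdot,\cdot):\Omega^1[[\hbar]]\times\Omega^1[[\hbar]]\to\Omega^0[[\hbar]]$ which reduces to $g^{-1}$ and satisfies, for all functions $f$,
$$(f\star\alpha,\beta)=f\star(\alpha,\beta),\quad(\alpha\star f,\beta)=(\alpha,f\star\beta),\quad(\alpha,\beta\star f)=(\alpha,\beta)\star f.\tag{2.1}$$

An *equivalence* is an isomorphism of these structures of the form $\mathrm{id}+\sum_{k\ge1}\hbar^kE_k$, where the $E_k$ are differential operators of degree zero.

The pairing is the inverse metric of [BM, M1]. We require neither symmetry of the pairing nor a $*$-structure.

Write $[a,b]_\star=i\hbar\{a,b\}+O(\hbar^2)$ and $\pi(\mathrm df,\mathrm df')=\{f,f'\}$. We say that $\mathcal D$ is *generically symplectic* if $\pi$ is real and is nondegenerate on a dense set.

### 2.2. Hawkins structures

We need the first order theory over both $\mathbb K=\mathbb R$ and $\mathbb K=\mathbb R[\epsilon]/(\epsilon^2)$.

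**Definition 2.2.** A *Hawkins structure* over $\mathbb K$ consists of a metric $g$ and a graded Poisson bracket of degree zero on forms, both with coefficients in $\mathbb K$, such that $\mathrm d$ is a derivation of the bracket and
$$\{f,g^{-1}(\alpha,\beta)\}=g^{-1}(\{f,\alpha\},\beta)+g^{-1}(\alpha,\{f,\beta\}).\tag{2.2}$$

Put $\#\alpha=\pi(\alpha,\cdot)$. As shown in [H2], the formula $D_{\mathrm df}=\{f,\cdot\}$ defines a contravariant connection which is flat, torsion free and metric. The Koszul formula determines $D$ from $\pi$ and $g$, and $D$ determines the bracket. We therefore denote the structure by $(\pi,g)$. A deformation with real $\pi$ gives a Hawkins structure over $\mathbb R$, where (2.2) follows from (2.1).

An *infinitesimal deformation* of $(\pi,g)$ is a complex solution of the linearization of these axioms. Here we allow the variation $\gamma$ of $g^{-1}$ to be an arbitrary bilinear form. By the Koszul formula again, a solution is determined by the pair $(\dot\pi,\gamma)$.

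## 3. Standard deformations

In this section we construct the deformations $\mathcal D(p)$ of $X$. The calculus is obtained by twisting the classical de Rham algebra.

### 3.1. The calculus

The action of $\mathfrak g$ on $X$ splits into $(1,0)$ and $(0,1)$ parts. Lie derivatives then give two commuting actions $x\mapsto x'$ and $x\mapsto x''$ of $U(\mathfrak g_{\mathbb C})$ on $\Omega$, which commute with $\mathrm d$ and preserve the bigrading.

Let $\mathrm{ev}$ be evaluation of forms at $o$. The vector fields $\xi'$ with $\xi\in\mathfrak p^+$, and $\xi''$ with $\xi\in\mathfrak p^-$, vanish to second order at $o$ because $\mathfrak p^\pm$ is abelian. The Poincaré–Birkhoff–Witt theorem gives the following rule.

> (W) If $x$ has positive weight then $\mathrm{ev}\circ x'=0$. If $x$ has negative weight then $\mathrm{ev}\circ x''=0$. If $x$ has weight zero then both maps factor through $\mathrm{ev}$.

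For a two-tensor $A$ we let $A'$ act on $\Omega\otimes\Omega$ with both legs in the first action, and similarly for $A''$.

**Lemma 3.1.** *For every invariant $t\in S^2\mathfrak g_{\mathbb C}$ we have $\wedge\circ t'=\wedge\circ t''=0$.*

*Proof.* The map $T=\wedge\circ t'$ is $G$-invariant, commutes with $\mathrm d$, and is a derivation in each argument. We have $t\in\mathfrak p^+\otimes\mathfrak p^-+\mathfrak p^-\otimes\mathfrak p^++\mathfrak l_{\mathbb C}\otimes\mathfrak l_{\mathbb C}$. At $o$, the algebra $\mathfrak p^+$ kills all forms and $\mathfrak l$ kills all functions. Hence $T(f,b)$ vanishes at $o$ for every function $f$, and so it vanishes everywhere. Then $T(\mathrm df,b)=\mathrm dT(f,b)-T(f,\mathrm db)=0$, which gives $T=0$. The case of $t''$ is the same. ∎

Let $\mathsf R$ denote $\mathcal R$ acting on $a\otimes b$, with its first leg acting on $a$ through $''$ and its second leg on $b$ through $'$. Put
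$$a\star b=\wedge\circ(F^{-1})'(F^{-1})''\,\mathsf R\,(a\otimes b),\qquad x\triangleright a=x_{(1)}'x_{(2)}''a,$$
where $\Delta_h(x)=x_{(1)}\otimes x_{(2)}$.

**Proposition 3.2.** *The triple $(\Omega[[h]],\star,\mathrm d)$ is a unital differential graded $U$-module algebra. For a function $f$ we have*
$$\mathrm{ev}(f\star a)=\mathrm{ev}(f)\,\mathrm{ev}(a)=\mathrm{ev}(a\star f).\tag{3.1}$$

*Proof.* By Lemma 3.1, the triple wedge product is unchanged by composition with $\Phi'$ or $\Phi''$. So (1.1) shows that $\wedge\circ(F^{-1})'(F^{-1})''$ is associative. It makes $\Omega[[h]]$ a $U\otimes U$-module algebra.

Composing with $\mathsf R$ is the usual twist of [RS]. The hexagon identities give associativity, and $\mathcal R\Delta_h=\Delta_h^{\mathrm{op}}\mathcal R$ gives covariance under $\triangleright$. All the operators involved commute with $\mathrm d$.

By (W), $\mathrm{ev}\otimes\mathrm{ev}$ kills every term of $(F^{-1})'$, $(F^{-1})''$ and $\mathsf R$ whose legs have nonzero weight. So $\mathrm{ev}(a\star b)$ depends only on $\mathrm{ev}(a)$ and $\mathrm{ev}(b)$. Replacing $f$ by the constant $f(o)$ gives (3.1). ∎

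### 3.2. The metrics

By (W), the action of $U_h(\mathfrak l)$ descends through $\mathrm{ev}$ to $T^*_oX\otimes\mathbb C[[h]]$. Finite-dimensional $\mathfrak l$-modules have no nontrivial deformations with fixed action of $\mathfrak t$. Hence the $U_h(\mathfrak l)$-invariant bilinear forms on this space have a basis $b_j^\pm(h_j)$ deforming $b_j^\pm$.

**Proposition 3.3.** *For each invariant form $b$ there is a unique $U$-equivariant bidifferential pairing with $\mathrm{ev}(\alpha,\beta)=b(\mathrm{ev}\,\alpha,\mathrm{ev}\,\beta)$. It satisfies (2.1).*

*Proof.* An equivariant polydifferential map to $\Omega^0[[h]]$ which vanishes under $\mathrm{ev}$ is zero, because its lowest coefficient is $G$-invariant and vanishes at $o$. This gives uniqueness. Together with (3.1), it also gives (2.1).

For existence, let $\mathsf F$ be $F$ acting on a single form, with its legs in the two actions. It conjugates the classical action of $U(\mathfrak g_{\mathbb C})$ into $\triangleright$. The operator $\mathsf F_2=(F\triangleright)\circ(\mathsf F\otimes\mathsf F)$ does the same for pairs of forms.

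The functionals $\mathrm{ev}\circ\mathsf F$ on functions and $b\circ(\mathrm{ev}\otimes\mathrm{ev})\circ\mathsf F_2$ on pairs of one-forms are therefore invariant under the classical action of $\mathfrak l$. At each order they depend on finite jets. So they are the values at $o$ of $G$-invariant operators $Q=\mathrm{id}+O(h)$ and $B$. The required pairing is $\mathsf FQ^{-1}B\mathsf F_2^{-1}$. ∎

### 3.3. The parameters

Consider tuples $p=(c_j,u,a_j^\pm)$ with $c_j,a_j^\pm\in\mathbb C[[\hbar]]$ and $u\in\Lambda^2\mathfrak t_{\mathbb C}[[\hbar]]$. We call $p$ *admissible* if
$$c_j(0)\in\mathbb R\setminus\{0\},\qquad u(0)\in\Lambda^2\mathfrak t,\qquad a_j^+(0)=a_j^-(0)>0.$$
Take $h_j=\hbar c_j$ and $b=\sum_j(a_j^+b_j^+(h_j)+a_j^-b_j^-(h_j))$. The algebra $\mathfrak t$ acts classically and preserves all the structure. We may therefore twist, by precomposing the product and the pairing with $\exp(i\hbar u/2)$. The result is the *standard deformation* $\mathcal D(p)$. It is covariant under the corresponding twist of $U$.

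**Proposition 3.4.** *The deformation $\mathcal D(p)$ is generically symplectic, with*
$$\pi=\sum_jc_j(0)\pi_j+u(0)_X,\qquad g^{-1}=\sum_ja_j^+(0)\,g_j^{-1}.\tag{3.2}$$

*Proof.* Before the torus twist, the coefficient of $h_j$ in the commutator of two functions has two parts. The terms $F_1$ and the skew part of $\mathcal R$ add up to $i(r_j)_X$. The term $t/2$ gives an invariant bivector field. By (3.1) the sum vanishes at $o$, so it equals $i\pi_j$. The torus twist adds $u(0)_X$ to $\pi$.

The longest Weyl group element $w_0$ sends $r_j$ to $-r_j$. So at the point $w_0o$ we have $\pi=-2\sum_jc_j(0)\bar r_j$, which is nondegenerate. Since $\pi$ is analytic, it is nondegenerate on a dense set. ∎

**Remark 3.5.** Let us identify these structures, for $\mathfrak g$ simple and $u=0$. Consider the sum of the finite rank $U$-submodules of $\Omega[[\hbar]]$. By (3.1), sending $f$ to the functional $x\mapsto\mathrm{ev}(x\triangleright f)$ is an algebra map. It identifies the degree zero part with the $U_h(\mathfrak l)$-invariant matrix coefficients, since modulo $\hbar$ it does so on each isotypic component. Up to the choice of side, this is the quantum flag manifold.

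The operators $\partial$ and $\bar\partial$ give two covariant first order calculi with irreducible, non-isomorphic fibres. Extend scalars to the algebraic closure of $\mathbb C((\hbar))$, which is isomorphic to $\mathbb C$. By [HK1] there are exactly two irreducible finite-dimensional covariant calculi, so these are the ones. Our forms are generated by one-forms and have classical dimension, so they give the calculus of [HK2]. The pairings are the covariant ones classified in [BGKO].

## 4. The classical limit

In this section $M$ is compact, connected and simply connected, of dimension $n>0$. We fix a Hawkins structure over $\mathbb K$ such that $\pi$ is nondegenerate on a dense set. We write $\nabla$ for the Levi-Civita connection and $R$ for its curvature.

### 4.1. Flat charts

The connection $D$ lifts each vector $\#\alpha$ to the orthonormal frame bundle. For $\alpha\in\mathbb R^n$, let $\Xi_\alpha$ be the vector field on this bundle whose value at a frame is the lift attached to the covector with components $\alpha$.

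Where $\pi$ is nondegenerate, $D$ is an ordinary flat connection, so there are local orthonormal coframes with $De^i=0$. The fields $\Xi_\alpha$ are tangent to these sections and project to combinations of the $\#e^i$. The latter commute because $D$ is torsion free. By density, *the $\Xi_\alpha$ commute everywhere*.

Let $\mathbb K=\mathbb R$. By compactness the $\Xi_\alpha$ generate an action of $\mathbb R^n$, whose orbits project into symplectic leaves. The orbit of a frame over a nondegenerate point gives a local diffeomorphism $\mathbb R^n\to M$, together with an orthonormal coframe on $\mathbb R^n$ such that
$$De^i=0,\qquad\#e^i=\partial_i=\partial/\partial x_i.$$
We call this a *flat chart*.

Over the dual numbers, every flat chart of the reduction extends. Indeed $\mathbb R^n$ is simply connected, so we can correct first $e^i$ and then $x_i$ by multiples of $\epsilon$. Polynomials are then taken in the corrected coordinates. If such a polynomial is constant modulo $\epsilon$, its $\epsilon$-coefficient is an ordinary polynomial.

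The first statement of the next lemma is due to Hawkins [H2].

**Lemma 4.1.** *In a flat chart the functions $\{x_i,x_j\}$ are polynomials of degree at most two. The frame $X_i$ dual to $e^i$ satisfies $X_if=\{f,x_i\}$, and its Christoffel symbols are affine. Hence $R$ has polynomial components, and $\nabla$ preserves the tensors with polynomial components.*

*Proof.* We have $\{f,x_j\}=\sum_i(X_if)\,\pi(e^i,\mathrm dx_j)=X_jf$. The Jacobi identity then gives
$$[X_i,X_j]=-\sum_k\partial_k\{x_i,x_j\}\,X_k.$$
Applying $\mathrm d$ to $\{f,e^k\}=0$ gives $\partial_l(\mathrm de^k)=-\{e^l,e^k\}$, where $\partial_l$ acts on components. By the Jacobi identity, $\{e^l,e^k\}$ has zero bracket with all functions, so its components are constant. Thus the structure functions $\partial_k\{x_i,x_j\}$ are affine. It follows that the $X_i$ are polynomial vector fields, and the Koszul formula gives the remaining claims. ∎

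### 4.2. Homogeneity

Let $\mathbb K=\mathbb R$, and let $\mathcal T$ be the set of smooth tensor fields $S$ on $M$ with $DS=0$.

**Proposition 4.2.** *A tensor field with polynomial components in all flat charts belongs to $\mathcal T$. There is a compact connected group $G$ of isometries which acts transitively and preserves every element of $\mathcal T$. The fields $\Xi_\alpha$ are tangent to an orbit of $G$ in the frame bundle.*

*Proof.* The components of a tensor field in orthonormal frames are bounded, and a bounded polynomial is constant. This gives the first claim, by density. Lemma 4.1 now shows that $\mathcal T$ contains $R$ and is stable under $\nabla$.

Complete contractions of products of elements of $\mathcal T$ are $D$-parallel functions, hence constants. Such contractions generate the polynomial invariants of $O(n)$, which separate orbits. Consider the frames in which all elements of $\mathcal T$ have the same components as in one fixed frame. They therefore form a principal subbundle $P\to M$, whose structure group $H'\subset O(n)$ is the common stabilizer of those components. Finitely many tensors suffice to define $P$, so it is smooth. The $\Xi_\alpha$ are tangent to it.

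On $P$, split the Levi-Civita connection form along $\mathfrak h'\oplus\mathfrak h'^\perp$. The first part is a metric connection $\tilde\nabla$. The second part is determined linearly by the components of the tensors $\nabla S$ with $S\in\mathcal T$, so it has constant components on $P$. The same is true of $R$. Hence $\tilde\nabla$ has parallel torsion and curvature, and it is complete.

On a simply connected manifold with such a connection, every linear isomorphism of tangent spaces preserving torsion and curvature extends uniquely to an affine transformation [KN, Theorem VI.7.8]. Thus the affine transformations preserving $P$ act simply transitively on $P$. We take for $G$ the identity component of this group. ∎

### 4.3. The Poisson tensor

We now return to general $\mathbb K$. Assume that $g$ is independent of $\epsilon$, that $M=G/H$ with $G$ a compact connected group of isometries, and that the $\Xi_\alpha$ are tangent to an orbit of $G$ in the frame bundle. We identify this orbit with $G$.

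Fix an invariant inner product on $\mathfrak g$. Put $\mathfrak m=\mathfrak h^\perp$ and identify it with the annihilator of $\mathfrak h$, so that we have fields $\Xi_x$ for $x\in\mathfrak m$. Let $\theta$ be the left Maurer–Cartan form. On $H$-equivariant functions $\Pi:G\to\Lambda^2\mathfrak g$ we have the flat connection
$$(\hat\nabla\Pi)(v)=v^L\Pi+[v,\Pi],\qquad v\in\mathfrak m.$$
Its parallel sections are the functions $k\mapsto\mathrm{Ad}_{k^{-1}}r$ with $r\in\Lambda^2\mathfrak g$.

**Lemma 4.3.** *There is an equivariant $\Pi$ with $\Pi x=\theta(\Xi_x)$ for $x\in\mathfrak m$, such that $\Theta=\hat\nabla\Pi\bmod\Lambda^2\mathfrak h$ takes values in $\mathrm{Hom}(\mathfrak m,\mathfrak m\wedge\mathfrak h)$ and has constant components in flat charts.*

*Proof.* A flat chart starting in $G$ is a map $\mathbb R^n\to G$. Along it we have $\theta(X_i)=E_i=v_i+\omega_i$, with constant $v_i\in\mathfrak m$ and with $\omega_i\in\mathfrak h$. The Christoffel symbols differ from $\omega_i$ by constants, so $\omega_i$ is affine.

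Put $\rho=\pi(\theta,\theta):\mathbb R^n\to\Lambda^2\mathfrak g$. We have $\mathcal L_{X_l}\pi=0$, since $X_l$ is Hamiltonian. We also have $\mathcal L_{X_l}\theta=\mathrm d\omega_l-[E_l,\theta]$ and $\pi(\theta,\mathrm dx_k)=E_k$. Therefore
$$X_l\rho+[E_l,\rho]=\sum_kE_k\wedge\partial_k\omega_l.$$

Let $\Pi_0$ be the smooth equivariant function with $\Pi_0x=\theta(\Xi_x)$ and no component in $\Lambda^2\mathfrak h$. Along the chart, $\rho=\Pi_0+b$ with $b$ valued in $\Lambda^2\mathfrak h$. Hence
$$(\hat\nabla\Pi_0)(v_l)\equiv\sum_kv_k\wedge\partial_k\omega_l-[v_l,b]\pmod{\Lambda^2\mathfrak h}.$$
In particular $\hat\nabla\Pi_0$ has no component in $\Lambda^2\mathfrak m$, by density.

Define $\iota:\Lambda^2\mathfrak h\to\mathrm{Hom}(\mathfrak m,\mathfrak m\wedge\mathfrak h)$ by $\iota(b)(v)=[v,b]$. Add to $\Pi_0$ an equivariant function with values in $\Lambda^2\mathfrak h$, chosen so that $\Theta$ is orthogonal to the image of $\iota$. Then in the chart $\Theta$ is the orthogonal projection of the constant tensor $v_l\mapsto\sum_kv_k\wedge\partial_k\omega_l$. ∎

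Since $\mathfrak h\subset\mathrm{End}(\mathfrak m)$, we may regard $\Theta$ as a tensor field. For a skew endomorphism $r$ put
$$Y(r)(x,y)=[rx,ry]-r([rx,y]+[x,ry]).$$
As a three-form, $Y(r)$ is a fixed nonzero multiple of the Schouten bracket $[\![r,r]\!]$.

**Lemma 4.4.** *Suppose that $\Theta$ is $G$-invariant. Then $\pi=\bar s+r_M$, where $r\in\Lambda^2\mathfrak g\otimes\mathbb K$ and $\bar s$ is the invariant bivector field defined by some $s\in(\Lambda^2\mathfrak g)^H\otimes\mathbb K$. There is an operator $\lambda$, scalar on each simple ideal and zero on the centre, such that*
$$Y(r)=\lambda[\cdot,\cdot],\qquad[sx,y]+[x,sy]=0,\qquad[sx,sy]=\lambda[x,y]\quad(x,y\in\mathfrak m).\tag{4.1}$$

*Proof.* Let $s$ be the average of $\Pi$ over $G$. Then $\eta=\hat\nabla(\Pi-s)$ takes values in $\Lambda^2\mathfrak h$. Flatness gives $[v,\eta(w)]=[w,\eta(v)]$ for $v,w\in\mathfrak m$. Contracting one $\mathfrak h$-leg gives a map $a:\mathfrak m\to\mathfrak{so}(\mathfrak m)$ with $a(v)w=a(w)v$, and such a map is zero. So $\eta=0$ and $\Pi(k)=s+r_k$, where $r_k=\mathrm{Ad}_{k^{-1}}r$.

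For $\xi\in\mathfrak g$ and $x,y\in\mathfrak m$ we have $(\mathrm{ad}_\xi s)(x,y)=(\xi,[sx,y]+[x,sy])$. This vanishes for $\xi\in\mathfrak h$ by invariance. It vanishes for $\xi\in\mathfrak m$ because $\mathrm{ad}_\xi s\equiv\Theta(\xi)$ has no component in $\Lambda^2\mathfrak m$. This is the second identity.

Using $\xi^Lr_k=-[\mathrm{ad}_\xi,r_k]$ we compute
$$0=\theta([\Xi_x,\Xi_y])=[sx,sy]-Y(r_k)(x,y)+r_k([sx,y]+[x,sy]).$$
So $Y(r_k)(x,y)=[sx,sy]$ for all $k$. The three-forms $Y(r_k)-Y(r)$ span a submodule which vanishes whenever two arguments lie in $\mathfrak m$. By Lemma A.1 it is zero, so $Y(r)$ is invariant. Since $Y(r)$ vanishes on the centre, it is a combination of the Cartan three-forms of the simple ideals. This gives the other two identities. ∎

**Theorem 4.5.** *Let $\mathbb K=\mathbb R$. Then $(M,g)$ is a Hermitian symmetric space $X=G/L$ of compact type, with $G$ as in Proposition 4.2. For suitable choices of $o$, $\mathfrak t$ and $\mathfrak b^\pm$, the pair $(\pi,g)$ has the form (3.2) with $p$ admissible.*

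*Proof.* By Lemma 4.3 and Proposition 4.2, the tensor $\Theta$ is invariant. Lemma 4.4 and Proposition A.2 show that $(\mathfrak g,\mathfrak h)$ is a Hermitian symmetric pair. They also give $r=\sqrt\lambda\,I+u$ with $u\in\Lambda^2\mathfrak t$, and $s=\sqrt\lambda\,\mathrm{ad}Z$ on $\mathfrak m$. Every invariant metric on $G/H$ is a product of symmetric metrics.

Changing the base point conjugates $Z$ and leaves $r$ fixed. We move $Z$ into the closed chamber of $\mathfrak t$ for which $\mathrm{ad}Z=-I$ on $\mathfrak m$. Then $\pi$ vanishes at the base point, so $\pi=\sum_jc_j\pi_j+u_X$ with real $c_j\ne0$. ∎

## 5. Infinitesimal rigidity

In this section $(\pi,g)$ is the structure on $X$ given by Theorem 4.5. We use repeatedly the following consequence of Proposition 4.2.

> (P) A tensor field with polynomial components in all flat charts is $G$-invariant. If its rank is odd, it vanishes.

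For a complex vector field $V$ and $\dot p=(\dot c_j,\dot u,\dot a_j^\pm)\in\mathbb C^m\times\Lambda^2\mathfrak t_{\mathbb C}\times\mathbb C^{2m}$, put
$$\delta(V,\dot p)=\Big(\mathcal L_V\pi+\sum_j\dot c_j\pi_j+\dot u_X,\ \ \mathcal L_Vg^{-1}+\sum_j(\dot a_j^+b_j^++\dot a_j^-b_j^-)\Big).$$
These are infinitesimal deformations. This follows from diffeomorphism invariance, Proposition 3.4, and the fact that $D$ preserves invariant tensors.

**Theorem 5.1.**

1. *Every infinitesimal deformation has the form $\delta(V,\dot p)$.*
2. *If $\delta(V,\dot p)=0$, then $\dot p=0$ and $V\in\mathfrak t_{\mathbb C}$.*

*Proof.* (1) The equations are linear with real coefficients. So we may assume that $(\dot\pi,\gamma)$ is real, and we may subtract the solutions $\delta(V,\dot p)$ freely.

The skew part of the linearization of (2.2) says that the skew part of $\gamma$ is $D$-parallel. It is therefore invariant, and we subtract it. We now have a Hawkins structure $(\pi_\epsilon,g_\epsilon)$ over the dual numbers.

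• **The metric.** By Lemma 4.1, the tensor $\nabla R$ of $g_\epsilon$ has polynomial components in flat charts. It vanishes modulo $\epsilon$. So its $\epsilon$-coefficient is a global tensor field of rank five with polynomial components, which vanishes by (P). By Lemma B.1 we can subtract a solution and assume that $g_\epsilon=g$.

• **The connection.** In the deformed flat charts the components of $R$ are polynomial, and they are constant modulo $\epsilon$. The components of $D_\epsilon R$ are their partial derivatives. So $D_\epsilon R$ is $\epsilon$ times a tensor field of rank five with polynomial components, and it vanishes by (P). The annihilator of $R$ is $\mathfrak l$. Hence the deformed fields $\Xi_\alpha$ are tangent to $G$, and Section 4.3 applies.

• **The tensor $\Theta$.** Write the tensor of Lemma 4.3 as $\Theta+\epsilon\dot\Theta$. It has constant components in the deformed flat charts. The invariant tensor $\Theta$ has the same components in all frames belonging to $G$. So $\dot\Theta$ has constant components, and it is invariant by (P). Thus Lemma 4.4 applies over the dual numbers.

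• **The bivector.** The $G$-averages of the $\pi_j$ are the $-\bar r_j$, which span the invariant bivector fields. Subtracting a solution, we may assume that $\dot\pi$ has average zero. Write the data of Lemma 4.4 as $s+\epsilon\dot s$, $r+\epsilon\dot r$ and $\lambda+\epsilon\dot\lambda$.

The field $\dot r_X$ has average zero, since $(\Lambda^2\mathfrak g)^G=0$. So the $\Lambda^2\mathfrak m$-component of $\dot s$ vanishes. Also $\dot s$ preserves $\mathfrak m$, because it commutes with the symmetry at $o$. Hence $\dot s\,\mathfrak m=0$.

The last identity of (4.1) now gives $\dot\lambda=0$, and the first gives $[\![r,\dot r]\!]=0$. By Lemma A.3 we have $\dot r=[\xi,r]+\dot u$ with $\xi\in\mathfrak g$ and $\dot u\in\Lambda^2\mathfrak t$. Since $\bar s$ is invariant, $\dot\pi=\mathcal L_V\pi+\dot u_X$ for a Killing field $V$.

(2) The skew part of the second component gives $\dot a_j^+=\dot a_j^-$. The trace of $\mathcal L_Vg^{-1}$ along $X_j$ is a divergence, so integrating over $X$ gives $\dot a_j^\pm=0$. Hence $V$ is Killing and comes from some $\xi\in\mathfrak g_{\mathbb C}$.

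Averaging the first component over $G$ gives $\dot c_j=0$. The map $r\mapsto r_X$ is injective by Lemma A.1, so $[\xi,r]=\pm\dot u$. Lemma A.3 now gives $\dot u=0$ and $\xi\in\mathfrak t_{\mathbb C}$. ∎

## 6. Classification

In this section we pass from infinitesimal rigidity to all orders.

### 6.1. Comparing deformations

We say that $\mathcal D$ and $\mathcal D'$ *agree to level $N\geq0$* if their products and differentials agree modulo $\hbar^{N+1}$ and their pairings agree modulo $\hbar^N$. In this case we write
$$\star'-\star=\hbar^{N+1}C+\cdots,\qquad \mathrm d'_\hbar-\mathrm d_\hbar=\hbar^{N+1}e+\cdots,\qquad(\cdot,\cdot)'-(\cdot,\cdot)=\hbar^N\gamma+\cdots.$$
Let $iB$ be the graded antisymmetrization of $C$. We call $(B,\gamma)$ the *difference* of $\mathcal D'$ and $\mathcal D$.

**Lemma 6.1.**

1. *If $N\ge1$, the difference is an infinitesimal deformation of the common Hawkins structure.*
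2. *If the difference is zero, then after transporting $\mathcal D'$ by an equivalence $\mathrm{id}+O(\hbar^{N+1})$ the two deformations agree to level $N+1$.*

*Proof.* By associativity, $C$ is a Hochschild cocycle of $(\Omega,\wedge)$. So $B$ is a biderivation.

(1) The identities (2.1) at order $\hbar^N$ show that $\gamma$ is a tensor. The brackets $[\cdot,\cdot]_\star/i\hbar$ and $[\cdot,\cdot]_{\star'}/i\hbar$ differ by $\hbar^NB+\cdots$. Each satisfies exactly the Jacobi identity, the Leibniz rule for its differential, and (2.2) for its pairing. Subtract the two sets of identities and take the coefficient of $\hbar^N$. Since $2N>N$, this gives the linearized axioms.

(2) We use the Hochschild–Kostant–Rosenberg theorem for graded manifolds [CF, Appendix]. It says that a bidifferential cocycle is the sum of a graded-skew biderivation and the coboundary of a differential operator. As $B=0$, the cocycle $C$ is a coboundary, and we remove it by an equivalence $\mathrm{id}+\hbar^{N+1}E$.

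Now $e$ is a derivation of $\wedge$ which anticommutes with $\mathrm d$. On functions it has the form $ef=K(\mathrm df)$, for an endomorphism $K$ of the cotangent bundle. Extend $K$ to a derivation $\iota_K$ of degree zero which vanishes on functions. Then $e=[\iota_K,\mathrm d]$, since both sides agree on functions and on their differentials.

So an equivalence $\mathrm{id}\pm\hbar^{N+1}\iota_K$ removes $e$ without changing the product at this order. Neither step changes the pairing modulo $\hbar^{N+1}$. ∎

There are two ways to modify a deformation while keeping agreement to level $N\ge1$.

- Transport by $\exp(\hbar^N\mathcal L_V)$, which is an automorphism of $(\wedge,\mathrm d)$, produces the difference $\delta(V,0)$.
- Passing from $\mathcal D(p)$ to $\mathcal D(p+\hbar^N\dot p+\cdots)$ produces the difference $\delta(0,\dot p)$. Indeed, the product is a power series in $\hbar c_j$ and $\hbar u$, whose linear terms were computed in Proposition 3.4. The pairing is a power series in the same variables and is linear in $a_j^\pm$.

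Differences add under successive modifications.

### 6.2. The main theorem

**Theorem 6.2.** *Let $\mathcal D$ be a generically symplectic deformation of a compact, connected, simply connected Riemannian manifold of positive dimension. Identify the manifold with $X$ as in Theorem 4.5. Then $\mathcal D$ is equivalent to $\mathcal D(p)$ for exactly one admissible $p$.*

*Proof.* • **Existence.** By Theorem 4.5 there is a constant admissible $p_1$ such that $\mathcal D$ and $\mathcal D(p_1)$ have the same Hawkins structure. Their difference at level $0$ vanishes. By Lemma 6.1(2) we may assume that they agree to level $1$.

Suppose that, after an equivalence, $\mathcal D$ agrees with $\mathcal D(p_N)$ to level $N\ge1$. By Lemma 6.1(1) and Theorem 5.1(1), the difference is $\delta(V,\dot p)$ for some $V$ and $\dot p$. Transport $\mathcal D$ by $\exp(-\hbar^N\mathcal L_V)$ and put $p_{N+1}=p_N+\hbar^N\dot p$. The new difference is zero, so Lemma 6.1(2) gives agreement to level $N+1$.

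The changes made at step $N$ are of order $\hbar^N$. Hence the parameters and the equivalences converge $\hbar$-adically, and their limits give the claim.

• **Uniqueness.** Let $E$ be an equivalence from $\mathcal D(p)$ to $\mathcal D(p')$. The two Hawkins structures coincide, so $p(0)=p'(0)$ by (3.2) and Theorem 5.1(2). Suppose that $p'-p=\hbar^N\dot p+\cdots$ with $\dot p\neq0$.

Write $E=\mathrm{id}+\hbar^kE_k+\cdots$ with $1\le k\le N$, starting from $k=1$. The two deformations agree to level $k$. So $E_k$ is a derivation commuting with $\mathrm d$, that is $E_k=\mathcal L_V$ for some $V$. An equivalence $\mathrm{id}+O(\hbar^{k+1})$ does not affect the difference at level $k$. Hence this difference equals $\delta(V,0)$.

If $k<N$ the difference is zero, so $V\in\mathfrak t_{\mathbb C}$ by Theorem 5.1(2). Then $\exp(-\hbar^k\mathcal L_V)$ is an automorphism of $\mathcal D(p)$, and composing $E$ with it increases $k$. We eventually reach $k=N$, where $\delta(V,0)=\delta(0,\dot p)$. Theorem 5.1(2) gives $\dot p=0$, a contradiction. ∎

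**Corollary 6.3.** *Let $\mathcal D$ be a generically symplectic deformation of some metric on $\mathbb CP^n$. Then this metric is isometric to a multiple of the Fubini–Study metric. Moreover $\mathcal D$ is a torus twist of the quantum projective space with its Heckenberger–Kolb calculus. Its pairing is the twist of a linear combination of the two components $(\cdot,\cdot)_{+-}$ and $(\cdot,\cdot)_{-+}$ of the inverse metric of [M1].*

*Proof.* A Hermitian symmetric space with the integral cohomology ring of $\mathbb CP^n$ has a projective embedding of degree one, so it is $\mathbb CP^n$. Now apply Theorem 6.2 and Remark 3.5. ∎

## Appendix A. Results on compact Lie algebras

In this appendix $G$ is a compact connected group acting faithfully on $M=G/H$, and $\mathfrak m=\mathfrak h^\perp$.

**Lemma A.1.** *Let $W\subset\Lambda^k\mathfrak g^*$ be a submodule, with $k\ge2$, whose elements vanish whenever two arguments lie in $\mathfrak m$. Then $W=0$. In particular $r\mapsto r_M$ is injective on $\Lambda^2\mathfrak g$.*

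*Proof.* An element orthogonal to $\mathfrak m+[\mathfrak m,\mathfrak m]$ lies in $\mathfrak h$ and acts trivially on $\mathfrak m$. It is zero by faithfulness, so $\mathfrak g=\mathfrak m+[\mathfrak m,\mathfrak m]$.

Let $\psi\in W$ and $x,y,z\in\mathfrak m$. Since $x\cdot\psi\in W$, the expression $\psi([x,y],z,\dots)$ is symmetric in $y,z$. It is also skew in $x,y$, so it vanishes. Thus contraction with $\mathfrak m$ annihilates $W$. The elements with this property form an ideal, which must be all of $\mathfrak g$. ∎

The description of $r$ in the next result is the classification of Levendorskii and Soibelman [LS]. We include the argument because $\mathfrak g$ is not known to be semisimple at the outset.

**Proposition A.2.** *Let $M$ be simply connected. Suppose that real $r,s,\lambda$ satisfy (4.1), with $s$ invariant under $H$, and that $\bar s+r_M$ is nondegenerate at some point. Then $\mathfrak g$ is semisimple and $\lambda>0$. The algebra $\mathfrak h$ is the centralizer of an element $Z$ such that $\mathrm{ad}Z$ is a complex structure on $\mathfrak m$, and $s=\sqrt\lambda\,\mathrm{ad}Z$ on $\mathfrak m$. Finally $r=\sqrt\lambda\,I+u$ with $u\in\Lambda^2\mathfrak t$, for some Borel subalgebra.*

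*Proof.* Consider the Lie algebra $\mathfrak d=\mathfrak g\oplus\tau\mathfrak g$, where $\tau^2=-\lambda$. It has the nondegenerate invariant form $\langle a+\tau b,c+\tau d\rangle=(a,d)+(b,c)$. Put
$$\mathfrak s=\{rx+\tau x:x\in\mathfrak g\},\qquad\mathfrak v=\{sx+\tau x:x\in\mathfrak m\}.$$
By (4.1), both $\mathfrak s$ and $\mathfrak h+\mathfrak v$ are Lagrangian subalgebras, and $\mathfrak v$ is an abelian ideal of the second.

• **Nilpotency.** An element of $\mathfrak v$ acts nilpotently on $\mathfrak h+\mathfrak v$, and hence on its dual $\mathfrak d/(\mathfrak h+\mathfrak v)$. So it is ad-nilpotent in $\mathfrak d$.

If $\lambda<0$ on a simple ideal $\mathfrak g_j$, the corresponding summand of $\mathfrak d$ is the compact algebra $\mathfrak g_j\oplus\mathfrak g_j$. Then $\mathfrak v$ projects to zero there, and $\mathfrak g_j\subset\mathfrak h$. This contradicts faithfulness.

So $\mathfrak g=\mathfrak g_+\oplus\mathfrak g_0$, with $\lambda>0$ on the first summand and $\lambda=0$ on the second. Setting $\tau=i\sqrt\lambda$ on the first gives
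$$\mathfrak d=\mathfrak g_{+,\mathbb C}\oplus(\mathfrak g_0\ltimes\tau\mathfrak g_0).$$
Nilpotency also shows that $\mathrm{pr}_0(s\mathfrak m)$ is central.

The complex span of $\mathrm{pr}_+\mathfrak v$ is abelian, consists of nilpotent elements, and is normalized by $\mathrm{pr}_+\mathfrak h$. It is therefore orthogonal to itself and to $\mathrm{pr}_+\mathfrak h$ for every invariant form. Taking imaginary parts gives $\mathrm{pr}_+\mathfrak m\perp\mathrm{pr}_+\mathfrak h$. Hence $\mathfrak h=\mathfrak h_+\oplus\mathfrak h_0$, with $\mathfrak h_+\subset\mathfrak g_+$ and $\mathfrak h_0\subset\mathfrak g_0$.

• **The algebra $\mathfrak s$ is solvable.** The algebra $\mathfrak d$ acts by Killing fields on $(G_{+,\mathbb C}/G_+)\times\mathfrak g_0$. This is the product of a symmetric space of noncompact type and a Euclidean space, on which $\mathfrak g_0$ acts by rotations and $\tau\mathfrak g_0$ by translations. The stabilizer of the origin is $\mathfrak g$.

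Since $\mathfrak s$ is complementary to $\mathfrak g$, the group it generates has an open orbit. An open orbit of a group of isometries is the whole space. By a dimension count, no nonzero element of $\mathfrak s$ vanishes at any point. A nonzero semisimple subalgebra would contain a nonzero element generating a relatively compact group, which has a fixed point by Cartan's theorem. So $\mathfrak s$ is solvable.

• **The summand $\mathfrak g_0$ is zero.** The algebra $\mathrm{pr}_0(r\mathfrak g)$ is a quotient of $\mathfrak s$ contained in a compact algebra, so it is abelian. Together with the centre it generates a group whose closure is a torus.

At the point $kH$, the image of $\#$ consists of the values of the Killing fields $\mathrm{Ad}_k(sx)+r(\mathrm{Ad}_kx)$ with $x\in\mathfrak m$. Their $\mathfrak g_0$-components lie in the Lie algebra of this torus. By nondegeneracy, the torus has an open orbit on the compact homogeneous space $M/G_+$. So this space is a torus. It is also simply connected, hence a point. Thus $\mathfrak h_0=\mathfrak g_0$, and $\mathfrak g_0=0$ by faithfulness.

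• **The form of $s$.** Now the complex span of $\mathfrak v$ is an isotropic subspace of $\mathfrak m_{\mathbb C}$, while $\dim_{\mathbb R}\mathfrak v=\dim\mathfrak m$. So $\mathfrak v$ is complex and $\mathfrak m_{\mathbb C}=\mathfrak v\oplus\bar{\mathfrak v}$.

The space $[\mathfrak v,\bar{\mathfrak v}]$ is orthogonal to $\mathfrak v$ and to $\bar{\mathfrak v}$, so it lies in $\mathfrak h_{\mathbb C}$. Hence the operator equal to $i,0,-i$ on $\mathfrak v,\mathfrak h_{\mathbb C},\bar{\mathfrak v}$ is a real derivation $\mathrm{ad}Z$. Applying it to $sx+i\sqrt\lambda x$ gives $s=\sqrt\lambda\,\mathrm{ad}Z$ on $\mathfrak m$.

• **The form of $r$.** The solvable algebra $\mathfrak s$ lies in a Borel subalgebra $\mathfrak b$. Being Lagrangian, it contains $\mathfrak b^\perp$, which is the nilradical $\mathfrak n$. Put $\mathfrak t=\mathfrak b\cap\mathfrak g$. For $x\perp\mathfrak t$ we have $\sqrt\lambda(Ix+ix)\in\mathfrak n$, so $rx=\sqrt\lambda\,Ix$. By skewness $r$ preserves $\mathfrak t$. ∎

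**Lemma A.3.** *For $r$ as above, the inclusion $\Lambda\mathfrak t\to\Lambda\mathfrak g$ induces an isomorphism onto the cohomology of $[\![r,\cdot]\!]$.*

*Proof.* This complex is the Chevalley–Eilenberg complex of $\mathfrak s\cong\mathfrak g^*$. We have $\mathfrak s=\mathfrak a\oplus\mathfrak n$, where $\mathfrak a\subset\mathfrak t_{\mathbb C}$ is a real complement of $\mathfrak t$.

Choose $y\in\mathfrak a$ on which all positive roots have positive real part. It acts semisimply on the complex, and trivially on its cohomology. Its kernel on the complex is $\Lambda\mathfrak a^*=\Lambda\mathfrak t$, where the differential vanishes. ∎

## Appendix B. Results on symmetric spaces

In this appendix we prove the rigidity statement for the metric which was used in Section 5.

**Lemma B.1.** *Let $g_\epsilon=g+\epsilon\dot g$ be a metric on $X$ whose curvature is parallel modulo $\epsilon^2$. Then $\dot g=\mathcal L_Vg+\sum_j\kappa_jg_j$ for some vector field $V$ and constants $\kappa_j$.*

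*Proof.* Identify $(T_oX,g_\epsilon)$ isometrically with $(T_oX,g)$, and write the curvature at $o$ as $R+\epsilon\dot R$. The Ricci identity gives
$$R(x,y)\cdot\dot R+\dot R(x,y)\cdot R=0.$$
So the class of $\dot R$ modulo $\mathfrak{so}(T_oX)\cdot R$ is $L$-invariant. Changing the identification, we may assume that $\dot R$ itself is invariant. Then $\dot R(x,y)$ annihilates $R$, and so it lies in $\mathfrak l$.

The Ricci contraction of $\dot R$ is invariant. Since each $X_j$ has positive Ricci curvature, we can make it vanish by subtracting a combination of the $g_j$ from $\dot g$. Now $\dot R$ is an algebraic curvature tensor annihilated by its own values. It is therefore the curvature of a Riemannian symmetric space. This space is Ricci flat, hence flat, so $\dot R=0$.

By parallel transport the two curvature tensors are conjugate at every point. So there is an automorphism $1+\epsilon A$ of $TX$ which carries $g_\epsilon$ to $g$ and the deformed curvature to $R$. It carries the deformed Levi-Civita connection to a connection on the $L$-bundle $G\to X$.

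This connection and the transported solder form combine into a $\mathfrak g$-valued form $\theta+\epsilon\dot\theta$ on $G$, with $\dot\theta$ horizontal and equivariant. The torsion is zero and the curvature is $R$, so this form satisfies the Maurer–Cartan equation. Hence $\mathrm{Ad}_k\dot\theta$ descends to a closed $\mathfrak g$-valued one-form on $X$. It equals $\mathrm df$ for some $f:X\to\mathfrak g$, because $X$ is simply connected.

The vector field $\tilde V$ on $G$ with $\theta(\tilde V)=\mathrm{Ad}_{k^{-1}}f$ is $L$-invariant and satisfies $\mathcal L_{\tilde V}\theta=\dot\theta$. Its projection $V$ to $X$ satisfies $\mathcal L_Vg=\dot g$. ∎
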